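\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Ising Machines Run Deep Neural Networks\\ Without a Temperature Gradient}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Ising machine can run a $\tanh$ network with one hidden layer if its output layer is much hotter than its hidden layer. This temperature gradient distorts deeper $\tanh$ networks, and for sign networks it costs a dynamic range exponential in the depth. This paper removes the gradient. Each neuron is placed in a ladder of spins whose reaction on earlier neurons is almost exactly linear, and can therefore be cancelled by a quadratic term. We prove that $\tanh$ networks of every depth then run at one fixed temperature, with spin averages that reproduce the output values. Sign networks run with a dynamic range polylogarithmic in the depth and a polynomial relaxation time. For $L$ non-expansive $\tanh$ layers, the relaxation time is $O(L^2)$ up to a logarithm, whatever the width.
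\end{abstract}

\section{Introduction}

Ising machines sample from the Boltzmann distribution of a programmable quadratic Hamiltonian, and they promise to do so with very little energy. It would be useful to load a trained neural network onto such a machine, clamp the input, and read the answer from the equilibrium state. The obstacle is that Ising couplings are symmetric. A spin that listens to another spin also pushes on it, whereas information in a feed-forward network travels one way.

Moore \cite{moore} suppresses the backwards flow by scaling layer $\ell$ by $\delta^{\ell-1}$ for a small $\delta$. He proves that the signs of the spin averages then reproduce a $\tanh$ network with one hidden layer \cite[Theorem 5.1]{moore}, and that ground states reproduce a deep sign network \cite[Theorem 6.1]{moore}. He leaves open how to implement deeper $\tanh$ networks, and asks whether general circuits can be given interaction strengths that grow linearly with depth instead of geometrically. This paper solves both problems by cancelling the backwards flow with auxiliary spins.

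\subsection{Main Results}

All of our circuits operate at inverse temperature $\beta=1$ with time-independent Hamiltonians. Below, $n$ is the number of neurons, $L$ the depth, $R$ a bound on the total weight entering a neuron, and $\eps$ the permitted error.
\begin{enumerate}
\item Every stochastic feed-forward network is a marginal of an Ising system, up to a factor $e^{\pm\eps}$ on each configuration (Theorem \ref{thm:ladder}). The weights are copied into the couplings without rescaling. Each neuron costs $O((R+\Lambda)\Lambda)$ spins, where $\Lambda\approx\log(n/\eps)$.
\item Every $\tanh$ network, of any depth, is a high temperature Ising circuit (Theorem \ref{thm:main}). The spin averages approximate the output values themselves, where the gradient method gives only their signs with a signal of order $\delta$. If the network tolerates activation errors of size $\rho$, each neuron needs about $\rho^{-2}$ ladders. Depth enters only through $\rho$ and $\log n$.
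\item Every sign network with bounded integer weights into and out of each neuron runs on $O(n\log^2(n/\eps))$ spins, with dynamic range $O(\log^6(n/\eps))$ and relaxation time $O(n^2\eps^{-1}\log^3(n/\eps))$ (Theorem \ref{thm:deep}). On the network's own graph, a dynamic range of $2^{L-2}$ can be unavoidable (Proposition \ref{prop:lower}).
\item If the weight matrices of a $\tanh$ network have spectral norm at most one, its circuit has polynomial size and relaxation time $O(L^2\log(n/\eps))$ (Theorem \ref{thm:fast}).
\end{enumerate}

The main technical idea is that the backwards push of one spin is a hyperbolic tangent, which no pair interaction can cancel. The combined push of many spins with equally spaced biases is linear up to an exponentially small error (Lemma \ref{lem:flat}), and a linear force is cancelled by a pair interaction. The neuron is simply the middle spin of this group.

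\subsection{Other Work}

Several recent papers realize deep networks in physical systems. Li \cite{li} obtains deep ReLU networks in a zero-temperature limit, using many-body interactions and geometrically weighted layers. Amico et al.\ \cite{amico} compile each factor of a stochastic program to its own energy-based model and run the factors in turn with their inputs clamped. Tkachenko \cite{tkachenko} uses continuous variables and elastic constraints. We require a single pairwise Hamiltonian on binary spins, with only the network input clamped.

It is known that Ising systems can \emph{represent} deep computations at polynomial cost. One can assign energy penalties to logic gates \cite{crosson}, encode a network as a quadratic binary program \cite{wli}, or appeal to the general simulation theorems of Reinhart and De les Coves \cite{reinhart}. Mont\'ufar \cite{montufar} treats deep Boltzmann machines as feed-forward networks in suitable parameter regimes. These are static results, and they do not say that the machine can reach its equilibrium. For deterministic dynamics, Orponen \cite{orponen} simulates circuits by Hopfield networks with polynomial weights, and Sch\"affer and Yannakakis \cite{sy} show that finding a locally optimal unweighted cut is P-complete. What we add is a correspondence that keeps the trained weights, has polylogarithmic overhead per stochastic neuron, and comes with explicit relaxation bounds at positive temperature.

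We borrow several ideas. Copies of a binary unit with shared weights were used for rate coding by Teh and Hinton \cite{teh}, and copies with shifted biases were used to build rectified units by Nair and Hinton \cite{nair}. The infinite version of our ladder identity is a form of Jacobi's triple product. We have not seen it used to cancel backwards flow. The clock of Section \ref{sec:deep} combines Bennett's Brownian computer \cite{bennett} with the walk on partial solutions of Sinclair and Jerrum \cite{sj}. The relaxation proofs use Markov chain decomposition \cite{jstv} and the martingale method \cite{luyau}.

\section{The Ising Model as a Computing Device}

\subsection{Circuits and Their Relaxation}

Let $\Sigma=\{\pm1\}$. An \emph{Ising circuit} is a Hamiltonian $H(x,\xi)$ of degree at most two in the clamped input spins $x\in\Sigma^m$ and the free spins $\xi$. Terms containing no free spin are discarded. The equilibrium law is $\mu_x(\xi)\propto e^{-H(x,\xi)}$, with averages $\langle\cdot\rangle_x$. Some free spins are designated as outputs $Y$. As in \cite{moore}, the circuit \emph{implements $f$ in the high-temperature sense} if the worst case correctness
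\[
\eta=\min_{x,i}f_i(x)\langle Y_i\rangle_x
\]
is positive. The \emph{dynamic range} is the ratio of the largest to the smallest absolute value of a nonzero coefficient of $H$.

We model the hardware by Glauber dynamics: each free spin is resampled from its conditional law at rate one. For a positive law $\mu$ its Dirichlet form is
\begin{equation}\label{eq:dirichlet}
\cE_\mu(F)=\sum_{\{\xi,\xi'\}}\frac{\mu(\xi)\mu(\xi')}{\mu(\xi)+\mu(\xi')}\bigl(F(\xi)-F(\xi')\bigr)^2,
\end{equation}
where the sum is over unordered pairs differing in one spin. The \emph{relaxation time} $\trel$ is the least constant such that $\Var_\mu F\le\trel\,\cE_\mu(F)$ for all $F$. We use two standard facts.
\begin{itemize}
\item[(F1)] A product law has $\trel\le1$ (the Efron--Stein inequality).
\item[(F2)] If $\log(\mu/\omega)$ takes values in an interval of length $\eps$, then $\trel(\mu)\le e^\eps\,\trel(\omega)$ \cite{hs}.
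\end{itemize}
The relaxation time controls the cost of observation \cite{lp}. In equilibrium, the average of a spin over a period $t$ has variance at most $2\trel/t$. From any initial state $\xi$, the total variation distance to equilibrium at time $t$ is at most $\mu(\xi)^{-1/2}e^{-t/\trel}$. Here $\log(1/\mu(\xi))$ is at most the number of spins plus twice the sum of the absolute coefficients of $H$.

\subsection{Three Kinds of Networks}

Write $p(\sigma\mid u)=e^{\sigma u}/(2\cosh u)$ for the law of a spin in a field $u$. A \emph{stochastic network}, or sigmoid belief network \cite{neal}, has units $s_1,\dots,s_n\in\Sigma$ with pre-activations and joint law
\begin{equation}\label{eq:sbn}
u_v(x,s)=b_v+\sum_iA_{vi}x_i+\sum_{j<v}W_{vj}s_j,\qquad \nu_x(s)=\prod_{v=1}^np(s_v\mid u_v(x,s)).
\end{equation}
A \emph{sign network} has the same pre-activations and sets $s_v=\sgn u_v$. A \emph{$\tanh$ network} with $L$ layers computes $\phi(x)=a^{(L)}$, where $a^{(0)}=x$ and $a^{(\ell)}=\tanh(W^{(\ell)}a^{(\ell-1)}+b^{(\ell)})$. In each case $n$ counts the neurons, and $R\ge1$ bounds the sum of the absolute values of the bias and incoming weights of any neuron. Throughout, $0<\eps<1$.

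\begin{definition}[Tolerance]
A $\tanh$ network is \emph{$(\rho,\eps)$-tolerant} if, for every input, adding arbitrary errors of size at most $\rho$ to all hidden activations as they are computed changes each output by at most $\eps$.
\end{definition}

Since $\tanh$ is $1$-Lipschitz, every network is tolerant with $\rho=\eps/(LR^{L-1})$. The definition therefore excludes no network. It measures how many bits of activation precision are needed.

\section{Correspondence Between Ising Circuits and Deep Networks}

This section motivates the construction, and the proofs follow in Section \ref{sec:main}. The law \eqref{eq:sbn} can be written as
\[
\nu_x(s)=\frac{\exp\left(\sum_vs_vu_v\right)}{\prod_v2\cosh u_v}.
\]
The numerator is an Ising weight. If we keep only the numerator, the earlier spins are reweighted by the factors $2\cosh u_v$, and this is the backwards flow. A temperature gradient shrinks $u_v$ until $\cosh u_v$ is nearly constant. That also makes $\tanh u_v$ nearly linear, which is why the method stops at one hidden layer.

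Suppose instead that $2K+1$ spins feel the field $u$, with biases spaced $1/g$ apart. The derivative of their log partition function is
\[
\sum_{|k|\le K}\tanh(u-k/g)\simeq g\int_{-K/g}^{K/g}\tanh(u-y)\,dy\simeq2gu\qquad\text{for }|u|\ll K/g.
\]
Their partition function is thus close to a multiple of $e^{gu^2}$. Since $u$ is affine in the earlier spins, $gu^2$ is a legitimate Ising energy, and adding it cancels the whole reaction. The spin with $k=0$ still has law $p(\cdot\mid u)$.

\begin{definition}[Ladder Correspondence]\label{def:ladder}
For a stochastic network and an accuracy $\eps$, set
\[
\Lambda=\lceil\log(10n/\eps)\rceil,\qquad g=\lceil\Lambda/9\rceil,\qquad K=\lceil g(R+\Lambda)\rceil.
\]
A \emph{ladder} consists of spins $\tau_k$, $|k|\le K$, called rungs, with energy
\[
H_{\mathrm{lad}}(\tau;u)=gu^2-\sum_{|k|\le K}\tau_k(u-k/g).
\]
The \emph{ladder circuit} has one ladder $\tau_v$ for each unit, identifies $s_v$ with the middle rung $\tau_{v,0}$, and has Hamiltonian
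\[
H(x,\tau)=\sum_{v=1}^nH_{\mathrm{lad}}\bigl(\tau_v;u_v(x,s)\bigr).
\]
\end{definition}

In a layered network, every rung of ladder $v$ is coupled to $s_j$ by the trained weight $W_{vj}$. Two units $j,j'$ of the same layer acquire the coupling $-2g(W^TW)_{jj'}$. Nothing is scaled according to its depth.

A $\tanh$ network passes averages from layer to layer, so we first make it stochastic. Its \emph{$N$-fold replica network} has $N$ units for each neuron. Each replica of neuron $i$ in layer $\ell$ has pre-activation
\[
u_i^{(\ell)}=\bigl(W^{(\ell)}\bar s^{(\ell-1)}+b^{(\ell)}\bigr)_i,
\]
where $\bar s^{(\ell)}_j$ is the mean of the replicas of neuron $j$ in layer $\ell$, and $\bar s^{(0)}=x$. This network has $nN$ units and the same bound $R$. We take $Y_i$ to be one replica of output neuron $i$.

\section{Deep $\tanh$ Perceptrons are High Temperature Ising Circuits}\label{sec:main}

\begin{theorem}\label{thm:ladder}
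The ladder circuit of any stochastic network has $n(2K+1)=O(n(R+\Lambda)\Lambda)$ free spins, and the law of its middle rungs satisfies
\[
e^{-\eps}\nu_x(s)\le\mu_x(s)\le e^{\eps}\nu_x(s)\qquad\text{for all }x\text{ and }s.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\phi$ be a $(\rho,\eps)$-tolerant $\tanh$ network of any depth, and let $N\ge2\rho^{-2}\log(2n/\eps)$. The ladder circuit of its $N$-fold replica network has $O(nN(R+\Lambda)\Lambda)$ free spins, where $\Lambda=\lceil\log(10nN/\eps)\rceil$, and
\[
\max_x\|\langle Y\rangle_x-\phi(x)\|_\infty\le5\eps.
\]
In particular, suppose that $f$ is Boolean, $\max_x\|f(x)-\phi(x)\|_\infty\le\eps_0<1$, and $\eps\le(1-\eps_0)/10$. Then the circuit implements $f$ in the high-temperature sense, with $\eta\ge(1-\eps_0)/2$.
\end{theorem}

For example, a stochastic network with $n=10^6$, $R=10$ and $\eps=0.01$ has $g=3$ and $K=93$, so it needs $187$ spins per unit at any depth. The proofs use no mean field approximation. We compute the partition function of a ladder exactly and show that it is almost independent of the field.

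\subsection{Technical Lemma}

Let
\[
Z(u)=\sum_\tau e^{-H_{\mathrm{lad}}(\tau;u)}=e^{-gu^2}\prod_{|k|\le K}2\cosh(u-k/g).
\]

\begin{lemma}[Flatness of the Ladder]\label{lem:flat}
For every real $u$,
\begin{equation}\label{eq:flat}
\log\frac{Z(u)}{Z(0)}=\sum_{j\ge1}\frac{1-\cos(2\pi jgu)}{j\sinh(\pi^2jg)}-\sum_{k>K}\log\left(1+\frac{\sinh^2u}{\cosh^2(k/g)}\right).
\end{equation}
With the parameters of Definition \ref{def:ladder}, the values of $\log Z$ on $[-R,R]$ lie in an interval of length $\eps/n$.
\end{lemma}

\begin{proof}
The Fourier transform of $\sech^2$ at frequency $y$ is $\pi y/\sinh(\pi y/2)$. Poisson summation gives
\[
\sum_{k\in\Z}\sech^2(u-k/g)=2g+\sum_{j\ge1}\frac{4\pi^2jg^2}{\sinh(\pi^2jg)}\cos(2\pi jgu).
\]
Since $(\log Z)''=-2g+\sum_{|k|\le K}\sech^2(u-k/g)$, this second derivative is the cosine series minus the terms with $|k|>K$. The function $\log Z$ is even, so we recover it by integrating twice from $0$. The cosine series gives the first sum in \eqref{eq:flat}. The pair of terms $\pm k$ gives
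\[
\log\frac{\cosh(u-k/g)\cosh(u+k/g)}{\cosh^2(k/g)}=\log\left(1+\frac{\sinh^2u}{\cosh^2(k/g)}\right).
\]
This proves \eqref{eq:flat}.

Both sums are nonnegative. Put $z=e^{-\pi^2g}\le e^{-\pi^2}$. The first sum is at most $4z/((1-z)(1-z^2))\le5z\le5e^{-\Lambda}$. For $|u|\le R$, the second is at most
\[
\sum_{k>K}e^{2R-2k/g}\le\frac g2e^{2R-2K/g}\le\frac g2e^{-2\Lambda}\le e^{-\Lambda}.
\]
Finally, $6e^{-\Lambda}\le\eps/n$.
\end{proof}

We will also use the following bound, which compares the sum of a unimodal function with its integral:
\begin{equation}\label{eq:sech}
\sum_{k\in\Z}\sech^2(u-k/g)\le1+2g\le3g.
\end{equation}

\subsection{Proofs of Theorems \ref{thm:ladder} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Fix $x$ and define
\begin{equation}\label{eq:ideal}
\omega(\tau)=\prod_{v=1}^n\prod_{|k|\le K}p\bigl(\tau_{v,k}\mid u_v(x,s)-k/g\bigr).
\end{equation}
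No pre-activation depends on a rung with $k\ne0$, and summing over these rungs leaves $\nu_x(s)$. Thus $\omega$ is a probability law with marginal $\nu_x$. By the definition of $Z$,
\[
e^{-H(x,\tau)}=\omega(\tau)\prod_vZ(u_v(x,s)).
\]
Since $|u_v|\le R$, Lemma \ref{lem:flat} shows that $\log(\mu_x/\omega)$ takes values in an interval of length $\eps$. Both laws have mass one, so this interval contains $0$. Hence $e^{-\eps}\le\mu_x/\omega\le e^\eps$, and we sum over the rungs with $k\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider first the replica network itself, and set $e^{(\ell)}=\bar s^{(\ell)}-\tanh u^{(\ell)}$. Given the earlier layers, the replicas of a neuron are independent with mean $\tanh u_i^{(\ell)}$. By Hoeffding's inequality and a union bound, all $|e_i^{(\ell)}|\le\rho$ except with probability $2ne^{-N\rho^2/2}\le\eps$.

The vector $\tanh u^{(L)}$ is the output of $\phi$ when the errors $e^{(\ell)}$ are added to its hidden layers. It is therefore within $\eps$ of $\phi(x)$ outside the exceptional event, and within $2$ always. Since $\E Y_i=\E\tanh u_i^{(L)}$, we get $|\E Y_i-\phi_i(x)|\le3\eps$.

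By Theorem \ref{thm:ladder}, the middle rungs are within total variation distance $1-e^{-\eps}\le\eps$ of the replica network. This changes the mean of a spin by at most $2\eps$. The last assertion follows from $\eta\ge1-\eps_0-5\eps$.
\end{proof}

\section{Deep Binary Perceptrons Need Only Polylogarithmic Dynamic Range}\label{sec:deep}

A sign network is the high gain limit of a stochastic network, so Theorem \ref{thm:ladder} applies to it. At high gain, however, flipping one unit requires the ladders of its successors to rearrange, and the dynamics may become trapped. We now add spins that remove the traps.

\begin{theorem}\label{thm:deep}
Consider a sign network with integer weights and biases, in which no pre-activation vanishes on any input. Suppose that $\Gamma\ge1$ bounds both $|b_v|+\sum_i|A_{vi}|+\sum_j|W_{vj}|$ for every $v$ and $\sum_v|W_{vj}|$ for every $j$. Put $\lambda=\lceil\log(2n/\eps)\rceil$. There is an Ising circuit with $O(n\Gamma\lambda^2)$ free spins such that:
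\begin{enumerate}
\item for every input, $n$ designated spins all equal the corresponding activations with probability at least $1-\eps$;
\item the coefficients are multiples of a common unit by integers of size $O(\Gamma^3\lambda^6)$;
\item for every input, $\trel=O(n^2\Gamma^2\lambda^3/\eps)$.
\end{enumerate}
\end{theorem}

The depth does not appear in these bounds. Without additional spins or edges, the geometric scaling of \cite[Theorem 6.1]{moore} cannot be avoided.

\begin{proposition}[Necessity of the Gradient on the Original Graph]\label{prop:lower}
For each $L\ge2$ there is a layered sign network with $L$ layers, $O(L^2)$ neurons and $\Gamma=5$ with the following property. Suppose that a Hamiltonian has one spin per neuron, has couplings only along the edges of the network, and has the activation vector as its unique ground state for every input. Then its dynamic range is at least $2^{L-2}$.
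\end{proposition}

\begin{proof}
Each layer has two \emph{main} neurons. Each main neuron has three private input bits, its \emph{controls}, which are carried to the preceding layer by chains of copying neurons. It outputs the majority of its controls and the main neurons of the preceding layer, if there are any. Setting its three controls to a common value forces it to take that value.

Let $y$ be a main neuron in a layer $\ell\ge2$, and let $z$ be one of its main parents. Force the other main parent to $-1$ and set the controls of $y$ to $(1,1,-1)$, so that $y=z$. For either $\sigma\in\Sigma$, we can force $z=\sigma$ and force each child $y'$ of $y$ to a value with $\sigma J_{yy'}y'=-|J_{yy'}|$. Flipping $y$ must raise the energy, so
\[
\sigma c+J_{zy}-\sum_{y'}|J_{yy'}|>0.
\]
Here $c$ collects the field on $y$ from its bias, its controls and its other main parent, and does not depend on $\sigma$. Adding the two inequalities gives $J_{zy}>\sum_{y'}|J_{yy'}|$. All couplings between main neurons are therefore positive. Since $y$ has two children when $\ell<L$, the smallest such coupling at least doubles with each step towards the input.
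\end{proof}

\subsection{A Clock Made of Spins}

We let each unit announce its value gradually, through separate spins which the later ladders read. Announcements are made in order, and the most recent one can always be withdrawn. Because the ladders cancel the backwards flow, the boundary between announced and unannounced units can diffuse freely. A return to the beginning erases every error.

\begin{definition}[Clocked Circuit]\label{def:clock}
Given a stochastic network, take the ladder parameters for accuracy $\eps'=\eps/4$. Let $D=\max_j\sum_vW_{vj}^2$, choose a positive integer $M$ with $M^2\ge12gD$, and set
\[
T=nM,\qquad P=2\lceil\log(T/\eps')\rceil,\qquad B=e^{P/2}.
\]
Divide the \emph{steps} $1,\dots,T$ into $n$ consecutive blocks of length $M$, one for each unit. Step $t$ has two spins, written as bits $q_t^+,q_t^-\in\{0,1\}$. A bit that equals $1$ is a \emph{token} of the indicated sign. Put $c_t=q_t^++q_t^-$ and $c_0=1$, and define
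\begin{align*}
\hat s_v(q)&=\frac1M\sum_{t\in\text{block }v}(2q_t^+-1),&
d_v(q,\sigma)&=\sum_{t\in\text{block }v}\left(q_t^+\frac{1-\sigma}2+q_t^-\frac{1+\sigma}2\right),\\
U(q)&=\sum_{t=1}^T\bigl(c_t(1-c_{t-1})+4q_t^+q_t^-\bigr),&
V(q,s)&=U(q)+\sum_vd_v(q,s_v).
\end{align*}
With $\hat u_v(q)=u_v(x,\hat s(q))$, $r(q)=c_T-q_T^+q_T^-$ and $s_v=\tau_{v,0}$, the \emph{clocked circuit} is
\[
H(x,q,\tau)=\sum_vH_{\mathrm{lad}}(\tau_v;\hat u_v(q))+PV(q,s)-r(q)\log B.
\]
\end{definition}

Every term is quadratic. The term $U$ penalizes gaps and doubly occupied steps, and $d_v$ counts the tokens that disagree with unit $v$. The indicator $r\in\{0,1\}$ rewards reaching the last step.

\begin{theorem}\label{thm:clock}
The clocked circuit of any stochastic network has $n(2K+1)+2T$ free spins. For every input, the law of $s$ is within total variation distance $\eps$ of $\nu_x$, and $\trel\le1000\,T^2/\eps$.
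\end{theorem}

The proof of Theorem \ref{thm:main} used only a total variation bound. Its error estimate therefore also holds for the clocked circuit of the replica network, whose size and relaxation time are polynomial in $n$, $N$, $R$ and $1/\eps$.

\subsection{Technical Lemmas}

Fix $x$. Let $Q_q(\tau)=\prod_{v,k}p(\tau_{v,k}\mid\hat u_v(q)-k/g)$, which is a product law for each $q$. Define the unnormalized weight
\[
\omega(q,\tau)=B^{r(q)}e^{-PV(q,s)}Q_q(\tau).
\]
Then $e^{-H}=\omega\prod_vZ(\hat u_v)$ and $|\hat u_v|\le R$. By Lemma \ref{lem:flat}, $\log(\mu_x/\omega)$ takes values in an interval of length $\eps'$. Summing over $\tau$ gives $\omega(q)=B^{r(q)}a(q)$, where
\[
a(q)=e^{-PU(q)}\prod_vG_v(q),\qquad G_v(q)=\sum_{\sigma\in\Sigma}p(\sigma\mid\hat u_v(q))\,e^{-Pd_v(q,\sigma)}.
\]

Call step $t$ \emph{double} if $c_t=2$, and call $q$ \emph{clean} if it has no double step. For $q\ne0$ we define a \emph{parent} $q'$. If $q$ is clean, remove its last token. Otherwise, remove the negative token of its last double step. This defines a tree with root $0$ and depth at most $2T$. Let $\cD(q)$ consist of $q$ and all its descendants.

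\begin{lemma}[Weight of a Subtree]\label{lem:tree}
For $q\neq0$, the difference $U(q)-U(q')$ is a nonnegative integer. Each vertex has at most two children for which it is zero. Moreover, for every $q$,
\[
\omega(\cD(q))\le e^{\eps'}(B+T)\,a(q).
\]
\end{lemma}

\begin{proof}
Removing the negative token from any double step $t$ lowers $U$ by $4+(1-c_{t-1})-c_{t+1}\ge1$, where $c_{T+1}=0$. It leaves $\hat s$ and $r$ unchanged and increases no $d_v$. Consequently,
\begin{equation}\label{eq:double}
\text{adding a negative token to a step with a positive token multiplies }\omega(q)\text{ by at most }e^{-P}.
\end{equation}
For clean $q$, the value $U(q)$ counts the occupied steps that follow an empty step. Appending a token at the end therefore raises $U$ by one, unless it is placed at the very next step. There are at most two ways to do that. This proves the first two claims.

If $q$ is not clean, its descendants arise by doubling some of its positive steps. By \eqref{eq:double}, $\omega(\cD(q))\le(1+e^{-P})^TBa(q)$.

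Now let $q$ be clean with last token at step $t$, taking $t=0$ if $q=0$. Its descendants arise by choosing a clean $y$ that agrees with $q$ up to step $t$, and then doubling some positive steps. By \eqref{eq:double}, the doubling contributes a factor of at most $(1+e^{-P})^T$. Fix the set $S\subseteq\{t+1,\dots,T\}$ of additional steps occupied by $y$. We claim that
\begin{equation}\label{eq:signs}
\sum_{\text{signs on }S}\ \prod_vG_v(y)=(1+e^{-P})^{|S|}\prod_vG_v(q).
\end{equation}
The factor $G_v$ depends only on blocks $1,\dots,v$, and $\hat u_v$ only on blocks before $v$. Sum over the signs one block at a time, starting from the last. If block $v$ has $j$ additional tokens, summing $G_v(y)$ over their signs gives
\[
(1+e^{-P})^j\sum_\sigma p(\sigma\mid\hat u_v(y))\,e^{-Pd_v(q,\sigma)}.
\]
If $q$ has no token in block $v$, the last sum equals $1=G_v(q)$. Otherwise $y$ and $q$ agree on all earlier blocks, so the sum again equals $G_v(q)$. This proves \eqref{eq:signs}.

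It remains to sum over $S$. Record the occupation of steps $t,\dots,T$ as a binary string, which begins with $1$. If it changes from $0$ to $1$ exactly $j$ times, then $U(y)=U(q)+j$. Such a string is determined by the positions of its changes. At most $T^{2j}$ of them end in $1$, and these carry the factor $B$. At most $T^{2j+1}$ end in $0$. Thus, for all $q$, clean or not,
\[
\omega(\cD(q))\le\frac{(1+e^{-P})^{2T}}{1-T^2e^{-P}}\,(B+T)\,a(q).
\]
Since $T^2e^{-P}\le\eps'^2$ and $\eps'\le1/4$, the fraction is at most $e^{2\eps'^2}/(1-\eps'^2)\le e^{\eps'}$.
\end{proof}

The next lemma shows that a token can be removed without waiting for a rare state of the ladders.

\begin{lemma}[Overlap with the Parent]\label{lem:overlap}
For $q\ne0$, put $\kappa_q(\tau)=e^{-PV(q,s)}\min\{Q_q(\tau),Q_{q'}(\tau)\}$. Then
\[
\kappa_q(\tau)\le\min\{\omega(q,\tau),\omega(q',\tau)\},\qquad
\sum_{y:\,y'=q}\kappa_y(\tau)\le3\,\omega(q,\tau),\qquad
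\sum_\tau\kappa_q(\tau)\ge\frac{a(q)}2.
\]
The middle inequality also holds for $q=0$.
\end{lemma}

\begin{proof}
Clearly $\kappa_q\le\omega(q,\cdot)$. Removing a token increases no $d_v$, so $\kappa_q\le e^{-P(U(q)-U(q'))}\omega(q',\cdot)$. With Lemma \ref{lem:tree}, this gives the first inequality. It also gives the second, because a vertex has at most $2T$ children and $2+2Te^{-P}\le3$.

If the removed token is negative, then $Q_q=Q_{q'}$ and $\sum_\tau\kappa_q=a(q)$. Otherwise it is the last token of $q$. Suppose it lies in block $j$. Then $V(q,s)$ involves only ladders $1,\dots,j$, whose laws under $Q_q$ and $Q_{q'}$ agree. Hence $\sum_\tau\kappa_q=a(q)(1-d_{\mathrm{TV}}(Q_q,Q_{q'}))$.

The relative entropy between the laws of a ladder in fields $u$ and $u+\Delta$ is the first order Taylor remainder of $\sum_k\log\cosh(u-k/g)$. By \eqref{eq:sech} it is at most $3g\Delta^2/2$. Removing the token shifts $\hat u_v$ by $-2W_{vj}/M$, so the relative entropy between $Q_q$ and $Q_{q'}$ is at most $6gD/M^2\le1/2$. Pinsker's inequality gives $d_{\mathrm{TV}}\le1/2$.
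\end{proof}

\subsection{Proofs of Theorems \ref{thm:clock} and \ref{thm:deep}}

\begin{proof}[Proof of Theorem \ref{thm:clock}]
Since $a(0)=1$ and $T\le\eps'B$, Lemma \ref{lem:tree} bounds the total mass of $\omega$ by $e^{2\eps'}B$. Given $s$, consider the $q$ that has exactly one token at each step, with sign $s_v$ throughout block $v$. For this $q$ we have $\hat s=s$, $V=0$ and $r=1$. Summing over the rungs with $k\ne0$ gives the weight $B\nu_x(s)$. It follows that $\mu_x(s)\ge e^{-3\eps'}\nu_x(s)$ for every $s$, so the total variation distance is at most $3\eps'\le\eps$.

For the relaxation time, divide $\omega$, $a$ and $\kappa$ by the total mass of $\omega$. Split $\cE_\omega(F)=\cE_q+\cE_\tau$ according to the kind of spin flipped. Let $\bar F(q)=\E_\omega[F\mid q]$ and $I=\E_\omega\Var(F\mid q)$. Given $q$, the rungs are independent, because $V$ is affine in $s$. So $I\le\cE_\tau$ by (F1).

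Bound the variance of $\bar F$ by the mean square of $\bar F(q)-\bar F(0)$, and apply Cauchy--Schwarz along the path to the root. Lemmas \ref{lem:tree} and \ref{lem:overlap} give
\begin{align*}
\Var\bar F&\le2T\sum_{q\ne0}\omega(\cD(q))\bigl(\bar F(q)-\bar F(q')\bigr)^2\\
&\le4e^{\eps'}T(B+T)\sum_{q\ne0}\sum_\tau\kappa_q(\tau)\bigl(\bar F(q)-\bar F(q')\bigr)^2.
\end{align*}
The square is at most three times
\[
\bigl(\bar F(q)-F(q,\tau)\bigr)^2+\bigl(F(q,\tau)-F(q',\tau)\bigr)^2+\bigl(F(q',\tau)-\bar F(q')\bigr)^2.
\]
By Lemma \ref{lem:overlap}, the $\kappa$-weighted sums of these terms are at most $I$, $2\cE_q$ and $3I$. For the middle one we used that each weight in \eqref{eq:dirichlet} is at least half the smaller of its two probabilities. Therefore
\[
\Var_\omega F=I+\Var\bar F\le\bigl(1+48e^{\eps'}T(B+T)\bigr)\cE_\omega(F).
\]
Now $B+T\le3T/\eps'=12T/\eps$ and $e^{\eps'}\le1.29$. Applying (F2) gives $\trel\le1000\,T^2/\eps$.
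\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deep}]
Multiply all weights and biases by $\lambda$, and regard the result as a stochastic network. If the earlier units are correct, unit $v$ has a field of size at least $\lambda$ with the correct sign. It errs with probability at most $e^{-2\lambda}\le\eps/(2n)$. So all units are correct with probability at least $1-\eps/2$.

Apply Theorem \ref{thm:clock} with accuracy $\eps/2$, $R=\lambda\Gamma$ and $M=\lceil\lambda\Gamma\sqrt{12g}\rceil$. This $M$ is admissible because $D\le\lambda^2\Gamma^2$. We have $g=O(\lambda)$, $K=O(\Gamma\lambda^2)$ and $M=O(\Gamma\lambda^{3/2})$. This gives the number of spins and assertions 1 and 3.

For assertion 2, write $H$ in terms of $\pm1$ spins. Every coefficient is a multiple of $1/(4gM^2)$. The terms $\tau_{v,k}(\hat u_v-k/g)$ contribute coefficients of size $O(\Gamma\lambda)$. In $g\sum_v\hat u_v^2$, the monomials containing a given token spin have total absolute coefficient at most $2g(\lambda\Gamma/M)\lambda\Gamma=O(\Gamma\lambda^{3/2})$. The remaining terms put no field on the rungs, and contribute $O(P)=O(\lambda+\log\Gamma)$ to any other coefficient. The required integers thus have size $O(gM^2\Gamma\lambda^{3/2})=O(\Gamma^3\lambda^6)$.
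\end{proof}

\section{Practical Concerns: Observation Time}

The clock handles every network, but it visits the neurons one at a time. If the layers do not amplify perturbations, no clock is needed and the whole circuit relaxes in parallel. We write $\|\cdot\|$ for the spectral norm.

\begin{theorem}\label{thm:fast}
Suppose that a $\tanh$ network has $\|W^{(\ell)}\|\le w$ for $2\le\ell\le L$, where $w\ge1$, and put $\Theta=1+w+\dots+w^{L-1}$. If $N\ge24gLw^2$, then for every input the ladder circuit of its $N$-fold replica network satisfies
\[
\trel\le400\,gw^2\Theta^2.
\]
\end{theorem}

Here $g=O(\log(2nN/\eps))$. Propagating errors in the Euclidean norm shows that such a network is tolerant with $\rho=\eps/(\Theta\sqrt n)$. For $w=1$, a choice $N=O(nL^2\eps^{-2}\log(2n/\eps))$ therefore satisfies both Theorem \ref{thm:main} and Theorem \ref{thm:fast}, and gives $\trel=O(L^2\log(2n/\eps))$.

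The proof passes variance through the layers one at a time. The second constant in the next lemma is compounded $L$ times, so it must be nearly sharp.

\begin{lemma}[Averaging Out One Layer]\label{lem:step}
Let $\pi$ be a positive law on $\Sigma^I$. For each $s\in\Sigma^I$, let $Q_s$ be the product law on $\Sigma^J$ with fields $\theta_j(s)$. Write $s^a$ for $s$ with spin $a$ flipped, and set
\[
\Delta_{aj}=\theta_j(s^a)-\theta_j(s),\qquad\Psi_{aj}=\frac{\sinh\Delta_{aj}}{\cosh\theta_j(s^a)}.
\]
Suppose that for all $s$ we have $\|\Psi\|\le\alpha$ and $\max_a\sum_j\Psi_{aj}^2\le\zeta\le1$. Give $(s,\tau)$ the law $\pi(s)Q_s(\tau)$, and let $\cE_I$ be the part of its Dirichlet form that flips spins in $I$. Then $\bar F(s)=\E[F\mid s]$ satisfies
\[
\sqrt{\cE_\pi(\bar F)}\le2\sqrt{\cE_I(F)}+\tfrac12\alpha e^{\zeta/2}\sqrt{\E\Var(F\mid s)}.
\]
\end{lemma}

\begin{proof}
Fix $s$. The variables $\chi_j=(\tau_j-\tanh\theta_j)\cosh\theta_j$ are independent under $Q_s$, with mean zero and variance one. The likelihood ratio is $h_a=Q_{s^a}/Q_s=\prod_j(1+\Psi_{aj}\chi_j)$. These ratios have covariance matrix
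\[
C_{ab}=\prod_j(1+\Psi_{aj}\Psi_{bj})-1.
\]
Let $G=\Psi\Psi^T$, with entrywise powers $G^{\circ d}$. Expanding both sides into positive semidefinite rank one matrices shows that $C\preceq\sum_{d\ge1}G^{\circ d}/d!$. For positive semidefinite matrices, Schur's inequality states that $\|G\circ G'\|\le\|G'\|\max_aG_{aa}$ \cite{hj}. Hence $\|G^{\circ d}\|\le\alpha^2\zeta^{d-1}$ and $\|C\|\le\alpha^2e^\zeta$. It follows that
\begin{equation}\label{eq:bessel}
\sum_a\Cov_{Q_s}\bigl(h_a,F(s,\cdot)\bigr)^2\le\alpha^2e^\zeta\Var(F\mid s).
\end{equation}

Next, with $\nabla_aF=F(s^a,\cdot)-F(s,\cdot)$, we have
\[
\bar F(s^a)-\bar F(s)=\E_{Q_{s^a}}\nabla_aF+\Cov_{Q_s}\bigl(h_a,F(s,\cdot)\bigr).
\]
The form $\cE_\pi(\bar F)$ is the sum over $(s,a)$ of the square of this quantity, with weight $\pi(s)v_a(s)$, where
\[
v_a(s)=\frac{\pi(s)\pi(s^a)}{(\pi(s)+\pi(s^a))^2}\le\frac14.
\]
Apply the triangle inequality in this weighted norm. By \eqref{eq:bessel}, the covariances give the second term of the claim.

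For the first term, put $\kappa=Q_sQ_{s^a}/(Q_s+Q_{s^a})$. Then $\sum_\tau Q_{s^a}^2/\kappa=1+\E_{Q_s}h_a^2\le1+e^\zeta\le4$, so Cauchy--Schwarz gives
\[
(\E_{Q_{s^a}}\nabla_aF)^2\le4\sum_\tau\kappa\,(\nabla_aF)^2.
\]
The two orientations of the pair $\{s,s^a\}$ have combined weight $\pi(s)\pi(s^a)/(\pi(s)+\pi(s^a))$. Its product with $\kappa$ is at most the corresponding weight in $\cE_I$, as one sees by taking reciprocals. The weighted sum is therefore at most $4\cE_I(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
We work with the law $\omega$ of \eqref{eq:ideal}, whose middle rungs have the law $\nu=\nu_x$ of the replica network.

\emph{Constants.} We will apply Lemma \ref{lem:step} with $I$ a set of middle rungs and $J$ a set of rungs. Suppose that $\sum\sech^2\theta_j\le S$ over the rungs of $J$ in any one ladder. Flipping a replica of neuron $i$ shifts the pre-activation of each replica of neuron $i'$ in the next layer by $\pm2W_{i'i}/N$. Let $\Delta$ now denote the matrix of these shifts, with rows and columns indexed by units. The signs depend only on the row, and different layers occupy disjoint rows and disjoint columns, so $\|\Delta\|\le2w$. The row and column sums of $\Delta^{\circ2}$ are at most $4w^2/N$, so $\|\Delta^{\circ2}\|\le4w^2/N$.

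Each shift $\Delta_0$ has $|\Delta_0|\le2w/N\le1/4$. For a rung with field $\theta$, the corresponding entry of $\Psi$ is $\psi\sech\theta$, where
\[
\psi=\frac{\tanh\Delta_0}{1+\tanh\theta\tanh\Delta_0},\qquad|\psi|\le\tfrac43|\Delta_0|,\qquad|\psi-\Delta_0|\le2\Delta_0^2.
\]
Let $E$ be the matrix that joins each unit to its own rungs in $J$ with entries $\sech\theta$, so that $\|E\|\le\sqrt S$. Entrywise, $|\Psi-\Delta E|\le2\Delta^{\circ2}E$. We may therefore take $\alpha=\sqrt S(2w+8w^2/N)$ and $\zeta=8Sw^2/N$, which is at most $1$ when $S\le3g$. The second constant of the lemma becomes
\[
\gamma_S=w\sqrt S\,(1+4w/N)\,e^{4Sw^2/N}.
\]
The hypothesis on $N$ gives $\gamma_1\le we^{1/(3L)}$ and $\gamma_{3g}^2\le12gw^2$.

\emph{The middle rungs.} For a function $\Phi(s)$, let $\Phi_\ell$ be its conditional expectation under $\nu$ given layers $1,\dots,\ell$. Put $V_\ell=\E\Var(\Phi_\ell\mid\text{layers before }\ell)$, so that $\Var_\nu\Phi=\sum_\ell V_\ell$. Let $\cE_\ell$ be the part of $\cE_\nu(\Phi)$ that flips layer $\ell$.

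Condition on the layers before $\ell$. Layer $\ell$ then has a product law $\pi$, so the conditional variance of $\Phi_\ell$ is at most $\cE_\pi(\Phi_\ell)$ by (F1). In particular, $V_L\le\cE_L$. For $\ell<L$, apply Lemma \ref{lem:step} to $F=\Phi_{\ell+1}$, with $I$ and $J$ the middle rungs of layers $\ell$ and $\ell+1$, and $S=1$. Given layer $\ell+1$, the later layers are independent of layer $\ell$. Jensen's inequality therefore bounds the mean of $\cE_I(\Phi_{\ell+1})$ by $\cE_\ell$. Taking $L^2$ norms over the earlier layers gives
\[
\sqrt{V_\ell}\le2\sqrt{\cE_\ell}+\gamma_1\sqrt{V_{\ell+1}},\qquad\text{and hence}\qquad\sqrt{V_\ell}\le2\sum_{k\ge\ell}\gamma_1^{k-\ell}\sqrt{\cE_k}.
\]
By Young's convolution inequality,
\begin{equation}\label{eq:middle}
\Var_\nu\Phi\le4\Bigl(\sum_{k<L}\gamma_1^k\Bigr)^2\cE_\nu(\Phi)\le4e^{2/3}\Theta^2\cE_\nu(\Phi)\le8\Theta^2\cE_\nu(\Phi).
\end{equation}

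\emph{The other rungs.} Apply Lemma \ref{lem:step} once more, with $\pi=\nu$, with $I$ all middle rungs, and with $J$ all remaining rungs. By \eqref{eq:sech} we may take $S=3g$. By (F1), $\E\Var(F\mid s)$ is at most the part of $\cE_\omega(F)$ that flips $J$. Cauchy--Schwarz then gives
\[
\cE_\nu(\bar F)\le(4+12gw^2)\,\cE_\omega(F)\le16gw^2\,\cE_\omega(F).
\]
Combining this with \eqref{eq:middle},
\[
\Var_\omega F=\E\Var(F\mid s)+\Var_\nu\bar F\le(1+128gw^2\Theta^2)\,\cE_\omega(F).
\]
The passage from $\omega$ to $\mu_x$ costs a factor $e^\eps\le e$ by (F2), and $129e<400$.
\end{proof}

\section{Conclusions}

Feed-forward computation on symmetric hardware does not require a temperature gradient. With auxiliary spins the backwards flow can be cancelled, and a trained network of any depth can be read from the equilibrium of one Ising Hamiltonian. The cancellation also leads to polynomial relaxation times, with a clock in general and without one for non-expansive layers.

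The construction has costs that the correspondence of \cite{moore} avoids. It uses more than one spin per neuron and adds couplings within layers, although Proposition \ref{prop:lower} shows that some such addition is needed to escape geometric scaling. The replica count grows like $\rho^{-2}$, which is exponential in $L$ for a network that amplifies errors exponentially. We have also assumed that the coefficients are programmed exactly. The effect of calibration errors on the cancelling term has not been analyzed, and no experiments are reported.

Two questions seem most pressing. Can ladders be fitted to a hardware graph of bounded degree while keeping a polynomial relaxation time? Can the clock advance a whole layer at once, so that every network relaxes in time polynomial in its depth and only polylogarithmic in its width?

\end{document}
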